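# Steady Euler flows on 3-manifolds: the sharp zero-flux characterization and closed streamlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralta-Salas, Rechtman and Torres de Lizaur characterized non-vanishing steady Euler flows on closed 3-manifolds with $H^1(M)=0$. We prove that their characterization holds on $M$ if and only if every embedded torus separates $M$. In particular, it holds on all hyperbolic manifolds. When every torus separates and the flow has at most countably many periodic orbits, we eliminate the auxiliary commuting field from the characterization. The same argument shows that every smooth non-vanishing steady Euler flow has a periodic orbit unless $M$ is a torus bundle. Finally, we confirm their conjecture that zero-flux homologies cannot be replaced by commuting tangent homologies.

## 1. Introduction

Throughout, $M$ is a closed connected 3-manifold with a volume form $\mu$. Fields, forms and functions are $C^\infty$, and chains and cohomology have real coefficients. Unless stated otherwise, $X$ is a nowhere vanishing vector field preserving $\mu$.

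The field $X$ is *Eulerisable* if it is a steady solution of the Euler equations for some metric. By [PRT, Lemma 5.1], this means that there are a 1-form $\alpha$ and a function $B$, the Bernoulli function, with

$$\alpha(X)>0,\qquad i_Xd\alpha=-dB. \tag{1}$$

Let $\mathcal C_X$ be Sullivan's cone of foliation cycles of $X$ [S1]. For a vector field $Y$, let $\mathcal F_Y$ be the space of boundaries of 2-chains $c$ with $\int_c i_Y\mu=0$. Let $\mathcal B_Y$ be the space of boundaries of 2-chains tangent to $Y$. Closures are taken in the space of 1-currents. Consider the following conditions.

- **(i)** $X$ is Eulerisable.
- **(ii)** There is a 1-form $\alpha$ with $\alpha(X)>0$ and $i_Xd\alpha$ closed.
- **(iii)** There is a field $Y\not\equiv0$ with $[X,Y]=0$ and $\overline{\mathcal F_Y}\cap\mathcal C_X=\{0\}$.
- **(iv)** $\overline{\mathcal B_X}\cap\mathcal C_X=\{0\}$.

By Sullivan [S2], (iv) holds if and only if $X$ is *geodesible*, that is, some 1-form $\lambda$ satisfies $\lambda(X)>0$ and $i_Xd\lambda=0$. Thus (iv) implies (i).

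### Previous results

The main theorem of [PRT] states that (i), (ii) and (iii) are equivalent **if $H^1(M)=0$**. The necessity of the zero-flux condition does not need this hypothesis, and has been applied in general by Cardona [C]. I know of no weakening of the hypothesis for the equivalence. In [PRT, Remark 2.5] the authors conjecture that the existence of a volume-preserving commuting $Y$ with $\overline{\mathcal B_Y}\cap\mathcal C_X=\{0\}$ does not imply (iii).

Cieliebak and Volkov [CV2] proved that (1) implies (iv) **if $B$ is real analytic**, and showed that this can fail for smooth $B$.

Periodic orbits are known to exist for analytic Euler flows on $S^3$ (Etnyre–Ghrist [EG]). On manifolds other than torus bundles over the circle, they are known to exist when $B$ is constant (Hutchings–Taubes [HT], Rechtman [R1]; see also [CR]) or analytic [CV2]. The non-analytic statement was announced in a 2010 preprint [R2], which to my knowledge was never published. The later paper [To] describes the question as "completely open". We do not use [R2].

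### New results

Let $\mathcal T(M)\subset H^1(M)$ be the span of the Poincaré duals of embedded tori. Then $\mathcal T(M)=0$ exactly when every embedded torus separates $M$. This holds if $H^1(M)=0$. It also holds for every hyperbolic $M$, whatever its first Betti number.

**Theorem 1 (the sharp hypothesis).**

(a) *On every $M$, conditions (ii) and (iii) are equivalent, and the field $Y$ in (iii) can be chosen volume-preserving. For every such choice, the 1-form $\mu(X,Y,\cdot)$ is closed and its class lies in $\mathcal T(M)$. Condition (i) holds if and only if such a $Y$ exists with this class equal to zero.*

(b) *If $\mathcal T(M)=0$, then (i), (ii) and (iii) are equivalent.*

(c) *If $\mathcal T(M)\ne0$, then some $X$ on $M$ satisfies (ii) and (iii) but not (i).*

**Theorem 2 (removing the auxiliary field).** *If $\mathcal T(M)=0$ and $X$ has at most countably many periodic orbits, then (i), (ii), (iii) and (iv) are equivalent.*

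The hypothesis on $X$ holds, for example, if all periodic orbits and their iterates are nondegenerate. Nothing is assumed about $B$.

**Theorem 3 (closed streamlines).** *If $M$ is not a torus bundle over the circle, every Eulerisable $X$ has a periodic orbit. If $H^1(M)=0$, it has at least two geometrically distinct periodic orbits.*

Irrational linear flows on $T^3$ show that an exception is needed. The Reeb flow of an irrational ellipsoid shows that "two" is optimal.

**Theorem 4 (the conjecture of [PRT]).** *Every $M$ carries commuting, nowhere vanishing, volume-preserving fields $X,Y$ such that $\overline{\mathcal B_Y}\cap\mathcal C_X=\{0\}$ and $X$ is not Eulerisable. If $\mathcal T(M)=0$, for instance if $M=S^3$, then this $X$ does not satisfy (iii).*

Several ideas are borrowed. Section 2 uses the Hahn–Banach argument of [S2, PRT] and Thurston's smearing of chains. Regions of constant slope appear as obstructions in the work of Cieliebak and Volkov. Proposition 8 is modelled on their structure theorem for stable Hamiltonian structures [CV1], and Lemma 9 follows [HT]. The main new step in Theorems 2 and 3 is an $L^4$ approximation of the vorticity, which needs no regularity of the critical set of $B$.

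## 2. Proof of Theorem 1(a) and (b)

The first lemma is the duality argument of [PRT].

**Lemma 5.** *For any vector field $Y$, we have $\overline{\mathcal F_Y}\cap\mathcal C_X=\{0\}$ if and only if there are a 1-form $\alpha$ and a constant $k$ with $\alpha(X)>0$ and $d\alpha=k\,i_Y\mu$.*

*Proof.* Such an $\alpha$ vanishes on $\overline{\mathcal F_Y}$ and is positive on $\mathcal C_X\setminus\{0\}$.

Conversely, suppose the intersection is trivial. The closed subspace $\overline{\mathcal F_Y}$ consists of cycles, so it misses the compact convex base of the cone of all foliation currents [S1]. Hahn–Banach gives a 1-form $\alpha$ with $\alpha(X)>0$ that vanishes on $\mathcal F_Y$. The linear functional $c\mapsto\int_c d\alpha$ on 2-chains vanishes on the kernel of $c\mapsto\int_c i_Y\mu$. It is therefore a constant multiple of that functional. ∎

**Proposition 6.** *Let $X,Y$ be commuting volume-preserving fields on $M$, with zeros allowed. Then $\beta=\mu(X,Y,\cdot)$ is closed and $[\beta]\in\mathcal T(M)$.*

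We use three known facts.

- Smooth measure homology is defined using compactly supported finite signed measures on the space of smooth simplices, with the $C^1$ topology. Its natural identification with singular homology takes the total variation seminorm to the $\ell^1$ seminorm [L, Theorem 1.2].
- On $H_2(M)$, the $\ell^1$ seminorm is twice the Thurston seminorm [G, Corollary 6.18].
- The null space of the Thurston seminorm is spanned by embedded spheres and tori [Th, Theorem 1]. Adding a small handle turns a sphere into a homologous torus, so tori suffice.

*Proof.* Since $X$ preserves $\mu$,

$$\mathcal L_X i_Y\mu=i_{[X,Y]}\mu. \tag{2}$$

As $i_Y\mu$ is closed, it follows that $\beta=-i_Xi_Y\mu$ is closed.

Let $\Phi$ be the volume-preserving $\mathbb R^2$-action generated by $X,Y$. Fix $\ell>0$. For $p\in M$, let $\sigma_p$ and $\sigma'_p$ be the images under $v\mapsto\Phi^vp$ of the affine simplices

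$$[0,\ell e_1,\ell e_1+\ell e_2]\quad\text{and}\quad[0,\ell e_2,\ell e_1+\ell e_2].$$

Let $a_p$ and $b_p$ be the images of $[0,\ell e_1]$ and $[0,\ell e_2]$. Then

$$\partial(\sigma_p-\sigma'_p)=a_p-a_{\Phi^{\ell e_2}p}+b_{\Phi^{\ell e_1}p}-b_p .$$

Since $\Phi$ preserves $\mu$, the measure chain

$$\zeta_\ell=\ell^{-2}\int_M(\delta_{\sigma_p}-\delta_{\sigma'_p})\,d\mu(p)$$

is a cycle. Its total variation is at most $2\ell^{-2}\operatorname{vol}(M)$.

By Stokes' theorem, integration of closed forms is well defined on measure homology, and it extends the usual pairing. For every closed 2-form $\kappa$,

$$\langle\kappa,\zeta_\ell\rangle=\ell^{-2}\int_{[0,\ell]^2}\int_M\kappa(X,Y)(\Phi^vp)\,d\mu(p)\,dv=\int_M\kappa(X,Y)\,\mu=\int_M\kappa\wedge\beta .$$

So every $\zeta_\ell$ represents the Poincaré dual of $[\beta]$. Letting $\ell\to\infty$ shows that this class has seminorm zero. The three facts give $[\beta]\in\mathcal T(M)$. ∎

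*Proof of Theorem 1(a) and (b).* Let $\alpha$ be as in (ii). Define $Y$ by $i_Y\mu=d\alpha$ if $d\alpha\not\equiv0$, and put $Y=X$ otherwise. In both cases $Y$ preserves $\mu$ and $\mu(X,Y,\cdot)=-i_Xd\alpha$. By (2) and Lemma 5, $Y$ satisfies (iii). If $\alpha$ satisfies (1), then $\mu(X,Y,\cdot)$ is exact.

Conversely, let $Y$ satisfy (iii), and take $\alpha,k$ from Lemma 5. Then $d\,i_Xd\alpha=k\mathcal L_Xi_Y\mu=0$, so (ii) holds. Moreover $i_Xd\alpha=-k\,\mu(X,Y,\cdot)$, so (i) holds if $\mu(X,Y,\cdot)$ is exact.

Proposition 6 completes (a), and (b) follows from (a). ∎

## 3. Counterexamples

Write $T^2=\mathbb R^2/\mathbb Z^2$, with coordinates $(x,y)$. Both counterexamples use the following building block.

**Lemma 7.** *Let $N$ be a compact connected oriented 3-manifold whose boundary is a nonempty union of tori $T_i$. On a collar of each $T_i$, with coordinates $(x,y,z)$, let*

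$$\lambda_i=a_i\,dx+b_i(z)\,dy$$

*be a positive contact form, where $a_i>0$ is constant. Then $N$ has a positive contact form $\lambda$ that agrees with $\lambda_i$ to infinite order along $T_i$, and whose Reeb field $R$ has the following properties.*

(a) *Every smooth function $h$ with $Rh=0$ is constant.*

(b) *If $\alpha(R)>0$ and $i_Rd\alpha=0$, then $d\alpha=c\,d\lambda$ for a constant $c>0$. Moreover, for every $x$-circle $\gamma_i\subset T_i$,*

$$\Big|\int_{\gamma_i}\alpha-c\,a_i\Big|<c .$$

*Proof.* **Step 1: a first extension.** A form $\varrho(z)(\cos\vartheta(z)\,dx+\sin\vartheta(z)\,dy)$ with $\varrho>0$ is contact exactly when $\vartheta'\neq0$. Keep $\lambda_i$ near $T_i$. Further inside the collar, keep $\vartheta'\ne0$, let $\varrho$ become $1$, and then let $\vartheta$ make more than a full turn. The collar now contains tori $T_i^\pm$ on which the form is $\pm dx$ and the Reeb field is $\pm\partial_x$.

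On the collars this form is pointwise independent of $dz$, so it is homotopic through nowhere zero forms to the outward conormal. Since $N$ is connected and $\chi(N)=0$, it extends to a nowhere zero 1-form on $N$.

A cooriented plane field that is a positive contact structure near a closed set is homotopic, relative to that set, to a positive contact structure ([E]; [BEM, Theorem 1.1]). Hence the collar forms extend to a positive contact form $\lambda_*$ on $N$.

**Step 2: a generic perturbation.** Put $\Sigma=\bigcup_i(T_i\cup T_i^+\cup T_i^-)$. Let $E$ be the Fréchet space of functions on $N$ vanishing to infinite order along $\Sigma$. For $u\in E$, let $R_u$ be the Reeb field of $\lambda_u=e^u\lambda_*$. On $\Sigma$ it does not depend on $u$, and its orbits there are the $x$-circles.

Fix a countable base of open subsets $D$ of $N\setminus\Sigma$. Let $G_D$ be the set of $u$ such that $R_u$ has a periodic orbit meeting $D$ whose linearized first return map does not have eigenvalue $1$. This set is open. By Baire's theorem we can fix $u$ outside all the nowhere dense sets $\overline{G_D}\setminus G_D$. Put $\lambda=\lambda_u$ and $R=R_u$.

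We note that

$$\text{if $R_v$ has a periodic point $p\in D$, then } v\in\overline{G_D}. \tag{3}$$

Indeed, take a small Darboux box centred at $p$ in which $\lambda_v=dt+\frac12(q_1dq_2-q_2dq_1)$ and the orbit is $\{q=0\}$. Replace $\lambda_v$ by $\lambda_v/(1+s\psi|q|^2)$, where $\psi\ge0$ is a bump function with $\psi(p)>0$. The orbit persists, and its linearized return map is composed with a rotation through an angle $ms$, for some $m\ne0$. The trace is a linear combination of $\cos ms$ and $\sin ms$, so it differs from $2$ for small $s\neq0$. This proves (3).

**Step 3: proof of (a).** Suppose $Rh=0$ with $h$ nonconstant. After subtracting a constant, $0$ is a value of $h$ that is regular for both $h$ and $h|_\Sigma$. Let $S$ be a component of $h^{-1}(0)$. We claim that some $p\in S\setminus\Sigma$ is periodic for $R_v$, for elements $v\in E$ arbitrarily close to $u$.

Suppose first that $S$ meets $\Sigma$. Then $S$ contains a periodic orbit. The flow on $S$ preserves an area form, because it preserves $h$ and $\lambda\wedge d\lambda$. So the return map on a short transversal in $S$ preserves orientation and a smooth positive measure, and has a fixed point. It is therefore the identity. Nearby points of $S\setminus\Sigma$ are periodic, and we take $v=u$.

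Suppose instead that $S$ misses $\Sigma$. Define $V$ by $\lambda(V)=h$ and $i_Vd\lambda=-dh$. The flow of $R$ preserves $\lambda$ and $h$, so $[R,V]=0$. Along $S$, the fields $R,V$ are tangent and independent. Hence $S$ is a torus on which both are linear, and $R+sV$ is periodic on $S$ for a dense set of $s$. Let $\psi$ be a cutoff equal to $1$ near $S$ and to $0$ near $\Sigma$. Near $S$, the Reeb field of $\lambda/(1+s\psi h)$ is $R+sV$. This proves the claim.

Choose $D\ni p$ on which $dh\ne0$. By (3), $u\in\overline{G_D}$, and hence $u\in G_D$. But along any periodic orbit meeting $D$, the form $dh$ is a nonzero invariant covector annihilating $R$. This forces the eigenvalue $1$, a contradiction.

**Step 4: proof of (b).** Since $i_Rd\alpha=0$, we have $d\alpha=c\,d\lambda$ for a function $c$. Differentiating gives $Rc=0$, so $c$ is constant by (a).

Let $e_i$ be the integral of the closed form $\alpha-c\lambda$ over $\gamma_i$. The Reeb orbits in $T_i^\pm$ have period $1$ and are homologous to $\pm\gamma_i$. Integrating $\alpha$ over them gives $c\pm e_i>0$, which is (b). ∎

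In both constructions we embed $T^2\times(-1,2)$ in $M$ and put $A=T^2\times[0,1]$. By Moser's theorem, any two volume forms on $M$ agree up to a diffeomorphism and a nonzero constant factor. We may therefore assume that $\mu=dx\wedge dz\wedge dy$ near $A$. Then $i_{\partial_x}\mu=dz\wedge dy$ there.

### Proof of Theorem 1(c)

Take the torus nonseparating, so that $N=M\setminus\operatorname{int}A$ is connected. Near $A$ put

$$\alpha_0=a(z)\,dx+z\,dy,$$

where $a>0$, $a=1$ near $z=0$, and $a=3$ near $z=1$. Near $\partial A$ this is a positive contact form with $d\alpha_0=dz\wedge dy$. Let $\lambda$ be the form on $N$ given by Lemma 7 for these boundary data.

Define $X$ by $i_X\mu=d\lambda$ on $N$ and $X=\partial_x$ on $A$. It is smooth, nowhere zero and volume-preserving, and on $N$ it is a positive multiple of $R$.

Let $\alpha=\lambda$ on $N$ and $\alpha=\alpha_0$ on $A$. Then $\alpha(X)>0$. The form $i_Xd\alpha$ equals $0$ on $N$ and $-a'(z)\,dz$ on $A$, so it is closed. Thus (ii) and (iii) hold.

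Suppose that $\alpha'$ and $B$ satisfy (1). Since $XB=0$, Lemma 7(a) shows that $B$ is constant on $N$. Let $\gamma_z$ be the $x$-circle at $y=0$ and height $z$. Lemma 7(b) gives

$$\int_{\gamma_0}\alpha'<2c<\int_{\gamma_1}\alpha'.$$

On the other hand, $B$ has the same constant value on both components of $\partial A$. By Stokes' theorem,

$$\int_{\gamma_1}\alpha'-\int_{\gamma_0}\alpha'=\int_0^1\!\!\int_0^1d\alpha'(\partial_z,\partial_x)\,dz\,dx=\int_0^1\!\!\int_0^1\partial_zB\,dz\,dx=0.$$

This contradiction shows that $X$ is not Eulerisable. ∎

### Proof of Theorem 4

Take the torus separating. Write $M=N_-\cup A\cup N_+$, with $N_-$ attached at $z=0$ and $N_+$ at $z=1$. Near $A$ put $\alpha_0=dx+b(z)\,dy$, where $b'=-1$ near $0$ and $b'=1$ near $1$. Apply Lemma 7 to $N_\pm$, oriented by $\pm\mu$, to obtain forms $\lambda_\pm$. They glue with $\alpha_0|_A$ to a smooth form $\alpha$ on $M$.

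Define $Y$ by $i_Y\mu=\pm d\lambda_\pm$ on $N_\pm$ and $Y=\partial_x$ on $A$. Then $Y$ is smooth and volume-preserving, $\alpha(Y)>0$, and $i_Yd\alpha=0$.

Let $\varphi$ be positive on $(0,1)$ and vanish to infinite order at $0$ and $1$. On $A$ put

$$V=\varphi'(z)\sin(2\pi y)\,\partial_y-2\pi\varphi(z)\cos(2\pi y)\,\partial_z,$$

and extend $V$ by zero. This field preserves $\mu$ and commutes with $Y$. Set $X=Y+\varepsilon V$, with $\varepsilon>0$ so small that $\alpha(X)>0$. The form $\alpha$ vanishes on $\mathcal B_Y$, so $\overline{\mathcal B_Y}\cap\mathcal C_X=\{0\}$.

Suppose that $\alpha'$ satisfies (1) for $X$, and define $W$ by $i_W\mu=d\alpha'$. Then $[X,W]=0$ by (2). Since $X=Y$ on $N_\pm$, Lemma 7 gives $W=\pm c_\pm Y$ there, with constants $c_\pm>0$. So the function $k=dx(W)$ on $A$ equals $-c_-$ at $z=0$ and $c_+$ at $z=1$.

Since $dx(X)=1$ on $A$,

$$Xk=W(dx(X))+dx([X,W])=0.$$

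An orbit in $\{y=0,\ 0<z<1\}$ satisfies $\dot z=-2\pi\varepsilon\varphi(z)$, so it accumulates on both boundary tori. Hence $-c_-=c_+$, a contradiction. The last assertion of the theorem follows from Theorem 1(b). ∎

## 4. Euler flows with countably many periodic orbits

Put $\omega=i_X\mu$.

**Proposition 8.** *Let $X$ be Eulerisable with at most countably many periodic orbits, and suppose $M$ is not a torus bundle over the circle. Then there are a 1-form $\lambda$ with $\lambda(X)>0$ and finitely many (possibly no) disjoint compact regions $A_j=T^2\times I_j$, with coordinates $(\theta,z)$ defined near them, such that:*

(a) *Near $A_j$, the field $X$ is a positive function times a constant vector $r_j$ that is tangent to $T^2$ and has irrational slope.*

(b) *Near each component $N$ of $M\setminus\bigcup_j\operatorname{int}A_j$, we have $d\lambda=k_N\,\omega$ for a constant $k_N$.*

(c) *Near each boundary torus of $A_j$, we have $\lambda=a(z)\cdot d\theta$, where $a(z)\in\mathbb R^2$ and $a(z)\cdot r_j$ is a positive constant.*

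We use Schwartz's theorem [Sch]: a minimal set of a smooth flow on a closed connected surface is a fixed point, a periodic orbit, or the whole surface, which is then a torus.

*Proof.* Take $\alpha,B$ as in (1) and define $Y$ by $i_Y\mu=d\alpha$. Then $[X,Y]=0$ and $dB=\mu(X,Y,\cdot)$. Let $\Phi$ be the $\mathbb R^2$-action generated by $X,Y$; it preserves $B$. Put

$$Z=\{dB=0\},\qquad f=\alpha(Y)/\alpha(X)\in C^\infty(M).$$

The compact set $Z$ is $\Phi$-invariant, and $Y=fX$ on $Z$. The flow of $X$ preserves both $X$ and $Y$, so $f$ is constant along each $X$-orbit in $Z$.

On $M\setminus Z$ the action is locally free, and its orbits are the components of the level sets of $B|_{M\setminus Z}$. They are embedded tori, cylinders or planes.

### Step 1. Bands

A *band* is an embedded $T^2\times I$, with $I$ an open interval, whose tori $T^2\times\{z\}$ are $X$-invariant. On a band, $\omega=dz\wedge\sigma_z$, where each $\sigma_z$ is a closed nowhere zero 1-form on $T^2$ with kernel spanned by $X$.

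It is classical that such a form is diffeomorphic to a constant one. A rational slope would give uncountably many periodic orbits. So every torus of the band is a minimal set of irrational slope. By continuity the slope is constant, that is, $[\sigma_z]=\rho(z)[\sigma_{z_0}]$ with $\rho>0$.

Now apply Moser's argument. Write $\partial_z(\sigma_z/\rho)=dF_z$ on $T^2$, and integrate fields $W_z$ satisfying $(\sigma_z/\rho)(W_z)=-F_z$. This gives coordinates on the band in which

$$\omega=\rho(z)\,dz\wedge\sigma,\qquad X=u\,r, \tag{4}$$

with $\sigma$ and $r$ constant, $r$ of irrational slope, and $u$ a positive function.

Let $O$ be the union of all bands, and let $K=M\setminus O$. By minimality, two tori belonging to bands are equal or disjoint. So they are the fibres of a smooth torus bundle $O\to\Lambda$ over a 1-manifold. The preimage of a circle component of $\Lambda$ would be open and compact, making $M$ a torus bundle. Hence every component of $O$ is itself a band.

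By minimality, $B$ is constant on each fibre. Therefore $Y$ is tangent to the fibres: off $Z$ their tangent plane is $\ker dB$, and on $Z$ we have $Y=fX$. In particular, $K$ is $\Phi$-invariant.

Every compact $\Phi$-orbit in $M\setminus Z$ lies in a band of compact orbits, formed by nearby levels of $B$. So $B(K)$ consists of critical values of $B$. By Sard's theorem,

$$\text{$B$ is constant on each component of $K$, and $K\setminus Z$ has measure zero.} \tag{5}$$

### Step 2. No orbit in $M\setminus Z$ is a cylinder

Suppose $p\notin Z$ has stabilizer $\mathbb Zw_0$, with $w_0\neq0$. The vector $w_0$ is not parallel to $e_1$, since otherwise the cylinder would be filled by periodic orbits of $X$.

Choose a short curve $\gamma$ with $\gamma(0)=p$ and $B(\gamma(z))=B(p)+z$. The implicit function theorem gives a smooth $w(z)$ with $w(0)=w_0$ and $\Phi^{w(z)}\gamma(z)=\gamma(z)$. For small $\delta$,

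$$q(s,z)=\Phi^{s\,w(z)}\gamma(z),\qquad s\in\mathbb R/\mathbb Z,\quad |z|<\delta,$$

is an embedded annulus transverse to $X$.

Let $J$ be the set of $z$ for which the $\Phi$-orbit of $\gamma(z)$ is compact. It is open, it is dense by Sard's theorem, and $0\notin J$. Let $(z_1,z_2)$ be a component of $J\cap(0,\delta)$. Then $z_1\notin J$.

For $z\in(z_1,z_2)$, the field $X$ is linear on the torus through $\gamma(z)$. So its first return to the annulus has the form

$$\Phi^{T(z)e_1}q(s,z)=q(s+\vartheta(z),z),$$

with $T>0$ and $\vartheta$ smooth. Each $\vartheta(z)$ is irrational, so $\vartheta$ is constant.

Put $\Psi(t,s,z)=\Phi^{te_1}q(s,z)$ and

$$H(z)=\int_0^1\!\!\int_0^{T(z)}\alpha(X)(\Psi(t,s,z))\,dt\,ds .$$

The first variation formula for a line integral gives

$$H'(z)=\int_0^1\Big[\int_0^{T(z)}d\alpha(\partial_z\Psi,X)\,dt+\alpha(\partial_zq)(s+\vartheta,z)-\alpha(\partial_zq)(s,z)\Big]ds .$$

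The endpoint terms cancel after integration in $s$. Also $d\alpha(\partial_z\Psi,X)=dB(\partial_z\Psi)=1$. Hence $H'=T>0$.

Since $T(z)\min_M\alpha(X)\le H(z)$, the return time stays bounded as $z\downarrow z_1$. Let $T_*$ be a limit value. The stabilizer of $\gamma(z_1)$ contains both $w(z_1)$ and $T_*e_1-\vartheta w(z_1)$. These are independent over $\mathbb Q$, because $w(z_1)$ is not parallel to $e_1$ and $\vartheta$ is irrational. The stabilizer is discrete, so it is a lattice. Thus $z_1\in J$, a contradiction.

### Step 3. The compact set $f(K\cap Z)$ contains no interval

Suppose it does. By Sard's theorem it then contains a nontrivial compact interval $I$ of regular values of $f$. The set $f^{-1}(I)$ is a finite union of products $S\times I$, where $S$ is a closed connected surface and $f$ is the projection to $I$. Write $S_t=S\times\{t\}$.

For each product, the set of $t$ with $S_t\cap K\cap Z\neq\emptyset$ is closed. These finitely many sets cover $I$, so one of them contains an open interval $I'$. Fix that product.

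For $t\in I'$, the set $S_t\cap Z$ is nonempty, compact and $X$-invariant. For all but countably many $t$ it contains no periodic orbit. The orthogonal projection of $X$ to $TS_t$ is a smooth field on $S_t$ that equals $X$ on $S_t\cap Z$. Apply Schwartz's theorem to a minimal subset of $S_t\cap Z$. For all but countably many $t\in I'$, it shows that $S_t$ is a torus contained in $Z$.

Since $Z$ is closed, $S\times I'\subset Z$. As $Xf=0$ on $Z$, the set $S\times I'$ is a band. But it meets $K$, a contradiction.

### Step 4. For each component $C$ of $K$, the set $C\cap Z$ is nonempty and $f$ is constant on it

The set $C$ is $\Phi$-invariant and, by (5), lies in one level of $B$. So each $\Phi$-orbit $Q\subset C\setminus Z$ is open and closed in $C\setminus Z$. In particular, a compact subset of $C\setminus Z$ meets only finitely many orbits.

By Steps 1 and 2, each such $Q$ is an embedded plane. For $p\in Q$ we therefore have

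$$\overline Q\setminus Q=\bigcap_{n\ge1}\overline{\{\Phi^vp:|v|\ge n\}} .$$

This is a nested intersection of compact connected sets, so it is nonempty and connected. It is contained in $C\cap Z$. In particular $C\cap Z\ne\emptyset$. By Step 3, $f$ takes a single value $f_Q$ on $\overline Q\setminus Q$.

Define $\hat f:C\to f(K\cap Z)$ by $\hat f=f$ on $C\cap Z$ and $\hat f=f_Q$ on each $Q$. We show that $\hat f$ is continuous. It is locally constant on $C\setminus Z$, and its restriction to $C\cap Z$ is continuous. It remains to consider $p_n\to p\in C\cap Z$ with $p_n\in Q_n$. Passing to subsequences, there are two cases.

- *All $Q_n$ equal one orbit $Q$.* Then $p\in\overline Q\setminus Q$, so $\hat f(p_n)=f(p)$.
- *The $Q_n$ are pairwise distinct.* By the finiteness noted above, $\overline{Q_n}$ eventually lies in any given neighbourhood of $C\cap Z$. So the intervals $f(\overline{Q_n})$ eventually lie in any given neighbourhood of $f(K\cap Z)$. By Step 3 their lengths tend to zero. They contain both $f(p_n)$ and $\hat f(p_n)$, so $\hat f(p_n)\to f(p)$.

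Thus $\hat f$ is continuous. Since $C$ is connected, Step 3 shows that $\hat f$ is constant.

### Step 5. Approximating $d\alpha$

Let $\mathcal V$ be the vector space of smooth closed 2-forms that, on some neighbourhood of $K$, equal $\omega$ times a locally constant function. We claim that $d\alpha$ lies in the $L^4$ closure of $\mathcal V$.

Fix $\varepsilon>0$. Each component of the compact space $K$ is the intersection of its relatively clopen neighbourhoods. By Step 4 and compactness, $K$ therefore splits into finitely many disjoint compact sets $K_i$, with constants $k_i$ satisfying

$$|k_i|\le\max|f|,\qquad |f-k_i|<\varepsilon\ \text{ on }K_i\cap Z .$$

Choose disjoint open sets $U_i\supset K_i$ whose union $U$ has $\operatorname{vol}(U\setminus K)<\varepsilon$. Let $k=k_i$ on $U_i$.

The set $M\setminus U$ is a compact subset of $O$. Pulling back a cutoff from $\Lambda$, we obtain $\chi:M\to[0,1]$ that is compactly supported in $O$, equals $1$ near $M\setminus U$, and satisfies $X\chi=Y\chi=0$. Put

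$$\tau_\varepsilon=\chi\,d\alpha+(1-\chi)\,k\,\omega .$$

This form is smooth. It is closed because $d\chi\wedge d\alpha=(Y\chi)\mu=0$ and $d\chi\wedge\omega=(X\chi)\mu=0$. Hence $\tau_\varepsilon\in\mathcal V$.

The difference $\tau_\varepsilon-d\alpha$ vanishes outside $U$ and is bounded independently of $\varepsilon$. On $K\cap Z$ it equals $(k-f)\omega$. Since $K\setminus Z$ has measure zero,

$$\|\tau_\varepsilon-d\alpha\|_{L^4}^4\le \mathrm{const}\cdot(\varepsilon^4+\varepsilon).$$

This proves the claim.

We next make the approximations exact. The map $\mathcal V\to H^2(M)$, $\tau\mapsto[\tau]$, has finite-dimensional image. Fix a linear right inverse $P$ defined on that image. Pairing with closed 1-forms shows that $[\tau_\varepsilon]\to[d\alpha]=0$. So the forms $\tau'_\varepsilon=\tau_\varepsilon-P[\tau_\varepsilon]$ belong to $\mathcal V$, are exact, and converge to $d\alpha$ in $L^4$.

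Let $G$ be the Green operator of the Hodge Laplacian of an auxiliary metric. The smooth form $\eta_\varepsilon=d^*G(\tau'_\varepsilon-d\alpha)$ is a primitive of $\tau'_\varepsilon-d\alpha$. The elliptic estimate and the three-dimensional embedding $W^{1,4}\subset C^0$ give

$$\|\eta_\varepsilon\|_{C^0}\le \mathrm{const}\cdot\|\tau'_\varepsilon-d\alpha\|_{L^4}\longrightarrow0 .$$

So for small $\varepsilon$, the form $\lambda=\alpha+\eta_\varepsilon$ satisfies $\lambda(X)>0$ and $d\lambda\in\mathcal V$.

### Step 6. Conclusion

On some open set $U'\supset K$, the form $d\lambda$ is a locally constant multiple of $\omega$. The compact set $M\setminus U'$ meets finitely many components of $O$. In each of them, use the coordinates (4) and choose a compact $A_j=T^2\times I_j$ whose interior contains the corresponding part of $M\setminus U'$. This gives (a) and (b).

Consider a thin band around a boundary torus of $A_j$. There $d\lambda$ is invariant under translations of $T^2$, by (4). Let $\bar\lambda=a(z)\cdot d\theta$ be the $T^2$-average of $\lambda$ with its exact $dz$-term removed. Averaging preserves cohomology classes, so the closed form $\lambda-\bar\lambda$ is exact, say $\lambda-\bar\lambda=dF$.

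The function $a\cdot r_j$ is positive, because it is the average of $\lambda(r_j)$. It is constant, because $i_{r_j}d\lambda=0$.

Replace $\lambda$ by $\lambda-d(\psi(z)F)$, where $0\le\psi\le1$ is a cutoff supported in the thin band and equal to $1$ near the boundary torus. This does not change $d\lambda$. The value on $X$ becomes $(1-\psi)\lambda(X)+\psi\bar\lambda(X)>0$. Doing this at every boundary torus gives (c). ∎

## 5. Proofs of Theorems 2 and 3

Call the components $N$ in Proposition 8 *pieces*. Form a connected graph with a vertex for each piece and an edge for each $A_j$. If $\mathcal T(M)=0$, every edge separates, so the graph is a tree.

### Proof of Theorem 2

By Theorem 1(b), it remains to prove that (i) implies (iv). The fibre of a torus bundle does not separate, so $M$ is not a torus bundle and Proposition 8 applies.

Since the graph is a tree, we can multiply $\lambda$ by a positive constant on each piece so that, for every $j$, the two constants $a\cdot r_j$ at the ends of $A_j$ have a common value $h_j>0$.

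Extend over $A_j$ by a form $a(z)\cdot d\theta$, where $a$ is a smooth path in the affine line $\{a\cdot r_j=h_j\}$ with the prescribed germs at both ends. This form is positive on $X$, and

$$i_{r_j}d(a\cdot d\theta)=-(a'\cdot r_j)\,dz=0 .$$

The resulting global form $\tilde\lambda$ satisfies $\tilde\lambda(X)>0$ and $i_Xd\tilde\lambda=0$. So $X$ is geodesible, which is (iv). ∎

### Proof of Theorem 3

We use the following results, in which all 3-manifolds are closed, connected and oriented.

- A geodesible volume-preserving field on a 3-manifold that is not a torus bundle has a periodic orbit [HT, Theorem 1.1].
- If all Reeb orbits of a contact form on a 3-manifold, including iterates, are nondegenerate and elliptic, then there are exactly two embedded ones. They are the cores of a genus one Heegaard splitting [HT, Theorem 1.2].
- Every Reeb field on a 3-manifold has at least two embedded periodic orbits [CH].
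- A homeomorphism of a compact surface with nonzero Euler characteristic has a periodic point [F].

**Lemma 9.** *A piece $N$ with nonempty boundary and no periodic orbit is diffeomorphic to $T^2\times[0,1]$.*

*Proof.* **Case $k_N=0$.** Perturb the closed form $\lambda|_N$ to a closed form with rational periods that is still positive on $X$. A multiple of it defines a map $N\to S^1$ representing a primitive integral class. Since $X$ is tangent to $\partial N$, this map is a submersion on both $N$ and $\partial N$. It is therefore a fibration, and its fibre is a compact connected oriented surface with nonempty boundary.

The first return map of $X$ preserves orientation and has no periodic point. By [F], the fibre is an annulus. By the Lefschetz theorem, the return map acts trivially on $H_1$. It is thus isotopic to the identity, and $N\cong T^2\times[0,1]$.

**Case $k_N\ne0$.** Now $\lambda$ is a contact form on $N$, with Reeb field $X/\lambda(X)$. Near a boundary torus, $a(z)$ moves with nonzero speed along a line that misses the origin and has irrational slope.

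Move each boundary torus slightly inward, to a level where $a$ has rational direction. This does not change the diffeomorphism type of $N$. After a $GL_2(\mathbb Z)$ change of angles and a change of collar coordinate,

$$\lambda=(c_0+c_1s)\,d\theta_1+s\,d\theta_2,\qquad s\ge0,$$

where $s=0$ is the boundary, $c_0\neq0$, and $c_1$ is irrational.

Collapse the $\theta_2$-circles at $s=0$, using $(\sqrt s,2\pi\theta_2)$ as polar coordinates. Since $\lambda\wedge d\lambda=c_0\,d\theta_1\wedge ds\wedge d\theta_2$, we obtain a closed manifold with a smooth contact form. Near each new core circle, the Reeb field is $(\partial_{\theta_1}-c_1\partial_{\theta_2})/c_0$.

The cores are the only embedded periodic orbits. They and all their iterates are nondegenerate and elliptic. By [HT, Theorem 1.2], they are the two cores of a genus one Heegaard splitting. Their exterior $N$ is therefore $T^2\times[0,1]$. ∎

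Suppose that $M$ is not a torus bundle and that an Eulerisable $X$ has no periodic orbit. Apply Proposition 8. If there are no regions $A_j$, then $X$ is geodesible, contradicting [HT, Theorem 1.1]. Otherwise every piece has boundary, and so is $T^2\times[0,1]$ by Lemma 9. The pieces and the $A_j$ are then glued in a cycle. This makes $M$ a torus bundle, again a contradiction.

Finally, suppose $H^1(M)=0$. We may assume that $X$ has finitely many periodic orbits, so Proposition 8 applies.

If there are no regions $A_j$, then $d\lambda=k\omega$ on all of $M$. Here $k\neq0$, since an exact 1-form on $M$ must vanish somewhere. So $X$ is a rescaled Reeb field, and [CH] gives two periodic orbits.

Otherwise the graph is a tree with at least one edge, and so has at least two leaves. A piece corresponding to a leaf has exactly one boundary torus. By Lemma 9 it contains a periodic orbit. Distinct pieces are disjoint, so there are at least two periodic orbits. ∎
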